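\documentclass[12pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bG}{\mathbf{G}}

\begin{document}

\title[Sequences multiplicative at one prime]{Automatic and Mahler sequences that are multiplicative at one prime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a $q$-automatic sequence with a kernel of size $s$ is essentially periodic as soon as $f(pn)=\lambda f(n)$, with $\lambda\ne0$, holds for one prime $p>q^s$ and all $n$ coprime to $p$. The bound cannot be lowered to $q^{s-3}$. We also prove an analogue for the coefficients of Mahler series, and we describe the Mahler series with $f(an)=\lambda f(n)$ for a single integer $a$ multiplicatively independent of $q$. This strengthens the solution of the Bell--Bruin--Coons conjecture by Klurman and Kurlberg and by Konieczny.
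\end{abstract}
\maketitle

\section{Introduction}

A finite automaton reads the digits of an integer, and one expects it to learn very little about how that integer factors. We refer to \cite{AS03} for background on the sequences that automata produce. Throughout, $q\ge2$ is an integer, and a function $f:\N\to\C$ is extended to $\N_0$ by $f(0)=0$.

\begin{definition}
The $q$-kernel of $f$ is the set
\[K_q(f)=\bigl\{\{f(q^in+r)\}_{n\ge0} : i\ge0,\ 0\le r<q^i\bigr\}.\]
We call $f$ \emph{$q$-automatic} if $K_q(f)$ is finite, and \emph{$q$-regular} if it spans a finite-dimensional space. We call $f$ \emph{$q$-Mahler} if $F(z)=\sum f(n)z^n$ satisfies $\sum_{i=0}^r P_i(z)F(z^{q^i})=0$ with polynomials $P_i$, not all zero.
\end{definition}

Each of these properties implies the next \cite{Bec}. Bell, Bruin and Coons \cite{BBC} conjectured that a multiplicative automatic sequence agrees on the primes with an eventually periodic one. The completely multiplicative case was settled in \cite{Li} and \cite{KK1}. The conjecture was then proved, in the following stronger form, by Klurman and Kurlberg \cite{KK2} and independently by Konieczny \cite{Kon}.

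\begin{theorem}[Klurman--Kurlberg, Konieczny]\label{old}
Let $f$ be multiplicative and $q$-automatic. Either $f$ vanishes at all large primes, or it agrees with a Dirichlet character on the integers coprime to some $Q\ge1$.
\end{theorem}

Starting from this, Konieczny, Lema\'nczyk and M\"ullner \cite{KLM} classified the multiplicative automatic sequences. Bell and Smertnig \cite{BS} recently used their result to classify the multiplicative Mahler sequences. These have the form $f(\ell^km)=u(k)m^d\chi(m)$ for $\ell\nmid m$, where $\ell$ is a prime, $u$ is a linear recurrence sequence, and $\chi$ is multiplicative and eventually periodic. Automaticity is relaxed in another way in \cite{Kon2}.

In all of these results $f$ is assumed to be multiplicative. We show that a very small part of this assumption already forces periodicity.

\begin{definition}
An integer $a\ge1$ is a \emph{multiplier} of $f$ if there is $\lambda\ne0$ such that $f(an)=\lambda f(n)$ for all $n$ coprime to $a$.
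\end{definition}

\begin{theorem}\label{auto}
Let $f:\N\to\C$ be any $q$-automatic sequence and let $s=|K_q(f)|$. If one prime $p>q^s$ is a multiplier of $f$, then $f$ agrees with a periodic sequence on the integers divisible by neither $p$ nor $q$. For every $q$, this becomes false if $q^s$ is replaced by $q^{s-3}$.
\end{theorem}

The next result allows Mahler sequences and composite multipliers.

\begin{theorem}\label{main}
Let $f:\N\to\C$ be any $q$-Mahler sequence. Either $f$ has only finitely many multipliers coprime to $q$, or there are integers $d\ge0$, $Q\ge1$ and a periodic sequence $\psi$ such that $f(n)=n^d\psi(n)$ whenever $(n,Q)=1$.
\end{theorem}

If $f$ is multiplicative, every $a$ with $f(a)\ne0$ is a multiplier. The periodic sequence in either theorem is then a character on the integers coprime to a suitable modulus, because any two reduced residue classes have coprime representatives. So each theorem contains Theorem~\ref{old}. Theorem~\ref{main} applies, for instance, as soon as the formal Dirichlet series of $f$ has one Euler factor, at a prime $p\nmid q$, with infinitely many non-zero terms.

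We can also describe $f$ at every integer. Call $f$ \emph{elementary} if
\[f(q^km)=m^d\sum_{i=1}^r u_i(k)\psi_i(m)\qquad(k\ge0,\ q\nmid m)\]
for an integer $d\ge0$, linear recurrence sequences $u_i$ and periodic sequences $\psi_i$. The last non-zero digit of $n$ in base $q$ is an example.

\begin{theorem}\label{class}
For a $q$-Mahler sequence $f$ the following are equivalent.
\begin{itemize}
\item[(i)] Infinitely many primes are multipliers of $f$.
\item[(ii)] There are $a>1$ coprime to $q$ and $\lambda\ne0$ with $f(an)=\lambda f(n)$ for all $n$.
\item[(iii)] The sequence $f$ is elementary.
\end{itemize}
If the identity in \textup{(ii)} holds for some $a>1$ that is merely multiplicatively independent of $q$, then $f$ is a finite sum of elementary sequences.
\end{theorem}

The proofs use neither analytic number theory nor the classifications above. Instead, we study the $q$-adic integers near which $f$ fails to be a quasi-polynomial. We use Cobham's theorem \cite{Cob} that a sequence automatic in two multiplicatively independent bases is eventually periodic. We also use its extension by Adamczewski and Bell \cite{AB}, that a power series which is Mahler in two such bases is rational. Like Bell and Smertnig, we treat regular sequences first and then reduce to them. One case of their reduction already exploits a single large prime at which $f$ is completely multiplicative.

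\section{Proof of the main results}

Sequences are indexed by $\N_0$. Words are formed from the digits $0,\dots,q-1$, least significant digit first. A word $w=r_0\cdots r_{k-1}$ has length $|w|=k$ and value $[w]=\sum r_iq^i$, and we identify it with the map
\[w(n)=q^{|w|}n+[w].\]
Concatenation is then composition. We write $hw$ for the sequence $h\circ w$, so that $K_q(f)$ consists of the $fw$. Infinite words are identified with elements of $\Z_q=\prod_{\ell\mid q}\Z_\ell$, where $\ell$ runs over primes. For example, $v^\infty=[v]/(1-q^{|v|})$.

A \emph{class} is the set of non-negative integers in a residue class \emph{whose modulus is coprime to $q$}. If $P$ is a class, then $w^{-1}P$ is a class with the same modulus, and $(h1_P)w=(hw)1_{w^{-1}P}$. Given $a\ge1$, we always write
\[a=bc,\qquad\text{where $b$ divides a power of $q$ and $(c,q)=1$.}\]

A vector space $\cS$ of sequences is \emph{stable} if $\cS w\subset\cS$ for every word $w$. For such a space put
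\[B_\cS(h)=\{x\in\Z_q : hw\notin\cS\text{ for every prefix $w$ of }x\}.\]
For $\cS=\{0\}$ this is the closure of the support of $h$, denoted by $B_0(h)$. Let $\cQ$ be the stable space of sequences that are polynomial on each class modulo some $N$ coprime to $q$, and write $B=B_\cQ$. Thus $x\notin B(h)$ exactly when $h$ agrees with an element of $\cQ$ at all $n\in\N_0$ near $x$. If $P$ is split into finitely many classes $P_i$, then $B(h1_P)=\bigcup B(h1_{P_i})$.

Multiplication by $a$ is a homeomorphism of $\Z_q$ onto the open and closed set $b\Z_q$, and an integer in that set is divisible by $a$ exactly when it is divisible by $c$. Hence, if $f(an)=\lambda f(n)$ on $P$ with $\lambda\ne0$, then
\begin{equation}\label{dilate}
B(f1_{aP})=aB(f1_P).
\end{equation}

\begin{lemma}\label{lrs}
If $h$ is $q$-regular and eventually satisfies a linear recurrence, then $hw\in\cQ$ whenever $[w]$ is large.
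\end{lemma}
\begin{proof}
For large $n$ we have $h(n)=\sum R_i(n)\gamma_i^n$, with non-zero polynomials $R_i$ and distinct characteristic roots $\gamma_i\ne0$. Each $\gamma_i^{q^k}$ is a characteristic root of some $hw$ with $|w|=k$. Only finitely many roots occur in the span of the kernel, so the $\gamma_i$ are roots of unity. Therefore $h$ is eventually polynomial on the progressions modulo some $q^kN$ with $(N,q)=1$, and the claim follows.
\end{proof}

\subsection{The case when $f$ is automatic.}
We begin with Theorem~\ref{auto}, where the method is easiest to see.

\begin{proof}[Proof of Theorem~\ref{auto}]
Consider the graph on $K_q(f)$ with an edge $h\to hr$ for each digit $r$. Call a strongly connected component \emph{large} if it has more edges than vertices. A component that no edge leaves is large, and there is at least one such component. Let $K_0$ be the set of vertices reachable from a large component. The remaining components are single cycles or single vertices. Hence only $O(k^s)$ words of length at most $k$ have $fw\notin K_0$, and an infinite path avoiding $K_0$ is eventually periodic with period at most $s$.

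We claim that every large component has a vertex with closed paths $u_1,u_2$ such that
\begin{equation}\label{twoloops}
|u_1|=|u_2|,\qquad 0<\bigl|[u_1]-[u_2]\bigr|<p.
\end{equation}
If no edge leaves the component, take words of a common length with values $0,\dots,s$. Two of them lead from a given vertex to the same vertex, and we append a return path to both. Otherwise the component has at most $s-1$ vertices. Take a simple cycle, together with a shortest path that leaves it along a new edge and returns to it. This gives paths $u,v$ from a vertex $h_1$ to a vertex $h_2$ with different first digits, and a possibly empty path $t$ from $h_2$ to $h_1$, with $|utv|\le s$. Then $u_1=utvt$ and $u_2=vtut$ satisfy \eqref{twoloops}.

The maps $u_1,u_2$ differ by a constant coprime to $p$, so their compositions form a transitive group of permutations of $\Z/p^2\Z$. Given $h\in K_0$ and $J\in\Z$, we can therefore find $w$ with
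\begin{equation}\label{reach}
fw=h,\qquad p^2\mid w(J).
\end{equation}
If $T$ is the order of the group, we may insert into $w$ any product of $u_1^T$ and $u_2^T$. So \eqref{reach} has at least $2^k$ solutions of length $O(k)$.

Fix $0\le j<p$ and take $J=j+pi$ with $0\le i<p$. For $w$ as in \eqref{reach} we have $w(pm+j)=p\,w'(m)$, where $w'$ is the word of length $|w|$ and value $w(j)/p$. The map $w\mapsto w'$ is injective, so by counting we can choose $w$ with $g_i:=fw'\in K_0$. As $p\mid w'(m)$ only when $m\equiv i \pmod p$, we get
\[h(pm+j)=\lambda g_i(m)\qquad\text{for } m\not\equiv i\pmod p.\]
Since $p>s$, two of the $g_i$ coincide, and for these the identity holds for all $m$.

It follows that the $p$-kernel of $h$ consists of scalar multiples of elements of $K_0$. Their values lie in the finite set $f(\N_0)$, so this kernel is finite. By Cobham's theorem, $h$ is eventually periodic. A vertex as in \eqref{twoloops} is fixed by the words $(u_1u_2)^k$, so it lies in $\cQ$ by Lemma~\ref{lrs}. Thus $K_0\subset\cQ$, and every point of $B(f)$ is a rational number with denominator less than $q^s$.

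Let $g(n)=f(n)$ if $p\,\|\,n$ and $g(n)=0$ otherwise. By \eqref{dilate}, $B(g)\subset pB(f)$. Let $w$ be a word of length $s$ with non-zero first digit. It has a prefix $uv$ with $v$ non-empty and $fuv=fu$. The number
\[y=uv^\infty=\frac{[uv]-q^{|v|}[u]}{1-q^{|v|}}\]
is non-zero, and its numerator is less than $q^s<p$ in absolute value. So $p$ divides the denominator of $y/p$, and $y\notin B(g)$. This means that $guv^k\in\cQ$ for all large $k$. But $guv^k=gu$ whenever $v^k$ is the identity modulo $p^2$. Hence $gw\in\cQ$, and being bounded, $gw$ is periodic. So $g$ agrees with a periodic sequence on the integers not divisible by $q$. The first assertion follows, since $f(n)=g(pn)/\lambda$ for $p\nmid n$.

For the second, let $p\nmid q$ be a prime with $k$ digits and let $f$ be the indicator of $\{1,p\}$. Then $p$ is a multiplier, and the conclusion fails because $f(1)=1$ while $f$ is eventually zero. The kernel consists of $f$, one sequence for each of the $k-1$ non-empty proper prefixes of the expansion of $p$, the indicator of $\{0\}$, and zero. So $s\le k+2$ and $p>q^{s-3}$.
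\end{proof}

\subsection{Preparatory lemmas.}
For regular sequences we need a substitute for the finite graph. Fix a stable space $V$ of finite dimension $s$, and put $E=\prod_{t=1}^{2^s}(q^t-1)$. The \emph{rank} of a word $u$ is $\dim Vu$. A \emph{return space} is a subspace $W$ with $W=Ve=We$ for some non-empty word $e$. A \emph{loop} at $W$ is a non-empty word $u$ with $Wu=W$. We call $W$ \emph{branching} if two of its loops do not commute as words. Recall that non-empty words commute exactly when they are powers of the same primitive word.

The next two lemmas adapt familiar ideas about pumping in matrix semigroups and exterior powers; compare \cite{Reu} and \cite{HOPW}.

\begin{lemma}\label{loop}
Let $u$ be a loop at $W$, let $h\in W$, let $P$ be a class and let $\cS$ be stable. If $(h1_P)u\in\cS$, then $h1_P\in\cS$.
\end{lemma}
\begin{proof}
Let $X$ be spanned by the $g1_{P'}$, where $g\in W$ and $P'$ has the same modulus as $P$. This space is finite-dimensional and $Xu=X$, so $u$ is a bijection of $X$. It maps $X\cap\cS$ into itself, and hence onto itself.
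\end{proof}

\begin{lemma}\label{enter}
Every $x\in\Z_q$ can be written as $x=wx'$, with $w$ arbitrarily long, so that for some return space $W\supset Vw$ every prefix of $x'$ is a prefix of a loop at $W$. If such a $W$ is not branching, then $x\in E^{-1}\Z$.
\end{lemma}
\begin{proof}
The rank of the factor $x_i\cdots x_j$ of $x$ is non-increasing in $j$, and its limit is non-decreasing in $i$. So there are $k$ and a factorization $x=e_0e_1e_2\cdots$ into non-empty words such that $e_i\cdots e_j$ has rank $k$ whenever $1\le i\le j$. Write $\hat u$ for the operator induced by $u$ on $\bigwedge^kV$. If $e$ has rank $k$, then $\hat e\hat u\ne0$ exactly when $u$ is injective on $Ve$.

Take $m$ so large that $\hat e_1,\dots,\hat e_m$ span all the $\hat e_j$ with $j\ge1$. Put $w=e_0\cdots e_m$ and $W=Ve_m$. For $j>m$ we have $\hat e_j\hat e_{j+1}\ne0$, and so $\hat e_j\hat e_i\ne0$ for some $1\le i\le m$. Then $e_i$ maps $Ve_j$ onto $Ve_i$, just as $e_{l+1}$ maps $Ve_l$ onto $Ve_{l+1}$ for $l\ge1$. Therefore $e=e_{m+1}\cdots e_j\,e_i\cdots e_m$ satisfies $We=W=Ve$. This proves the first claim.

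If $W$ is not branching, all its loops are powers of one word $v$, and $x'=v^\infty$. It suffices to show that $|v|\le2^s$. Suppose not, and take $e$ with $We=W=Ve$. Write $e=u_tu_t'$ with $|u_t|=t$ for $0\le t\le2^s$, and let $\omega$ span $\bigwedge^kW$, where $k=\dim W$. One of the $2^s+1$ vectors $\omega\hat u_t$ is a combination of the others. Since $\omega\hat u_t\hat u_t'\hat e\ne0$, there is $l\ne t$ with $\omega\hat u_l\hat u_t'\hat e\ne0$. So $u_lu_t'e$ is a loop. Its length $2|e|+l-t$ is not divisible by $|v|$, a contradiction.
\end{proof}

We call such a pair $(w,W)$ an \emph{entrance} for $x$.

\begin{corollary}\label{count}
Let $h\in V$, let $P$ be a class and let $\cS$ be stable.
\begin{itemize}
\item[(a)] If $(w,W)$ is an entrance for $x$, then $x\in B_\cS(h1_P)$ if and only if $(h1_P)w\notin\cS$.
\item[(b)] If $B_\cS(h1_P)$ is countable, it is contained in $E^{-1}\Z$.
\end{itemize}
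\end{corollary}
\begin{proof}
For (a), extend a prefix of $x'$ to a loop and apply Lemma~\ref{loop}. For (b), let $x\in B_\cS(h1_P)$ have entrance $(w,W)$. By Lemma~\ref{loop}, the set also contains $wu_1u_2\cdots$ for all loops $u_i$. If loops $u,v$ did not commute, the choices $u_i\in\{uv,vu\}$ would give uncountably many points. So $W$ is not branching.
\end{proof}

The following lemma takes the place of \eqref{twoloops}.

\begin{lemma}\label{mix}
There is $D\ge1$, coprime to $q$ and depending only on $V$, with the following property. Let $h$ lie in a branching return space, let $\cS$ be stable, and let $P$ be a class contained in a class $C$ modulo $D$. If $h1_P\in\cS$, then $h1_C\in\cS$.
\end{lemma}
\begin{proof}
It is enough to find $D$ such that, for all classes $P$, the relation $h1_P\in\cS$ implies $h1_{P+D}\in\cS$, where $P+D$ is the translated class. We can then sum over the translates.

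First fix the space $W$, with non-commuting loops $u,v$. Let $G$ be the Zariski closure of the subgroup of $\mathrm{GL}(W)$ that they generate, and let $m$ be the index of its identity component $G^\circ$. Given $\cS$ and a modulus $N$ coprime to $q$, put
\[W_j=\{h\in W: h1_{j+N\Z}\in\cS\}\qquad(j\in\Z/N\Z).\]
Lemma~\ref{loop} gives $W_{u(j)}u=W_j$, and similarly for $v$. So $G$ permutes the finitely many subspaces $W_j$, and $G^\circ$ fixes each of them. Hence $W_{u^m(j)}=W_j=W_{v^m(j)}$, and therefore $W_{u^mv^m(j)}=W_{v^mu^m(j)}$. The maps $u^mv^m$ and $v^mu^m$ are bijections modulo $N$ and differ by a non-zero integer $\Delta$, which is independent of $N$ and $\cS$. Thus $W_{j+\Delta}=W_j$ for all $j$, and the largest divisor $D_W$ of $\Delta$ coprime to $q$ works for $W$.

For each $k\le s$, consider the words $e$ of rank $k$ for which $Ve=Ve^2$ is branching. Select finitely many of them, denoted by $e'$, whose operators on $\bigwedge^kV$ span those of all the others. Let $D$ be the product of the $D_{Ve'}$ over all $k$ and all selected words.

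Now let $W=Ve=We$ be any branching space. Since $\hat e^3\ne0$, some selected $e'$ has $\hat e\hat e'\hat e\ne0$, so $e'e$ is a loop at $W$. Suppose that $h\in W$ and $h1_P\in\cS$. The preimages of $P$ and $P+D$ under $e'$ differ by translation by a multiple of $D$. As $he'\in Ve'$, we obtain $(h1_{P+D})e'\in\cS$. Applying $e$ and then Lemma~\ref{loop} gives $h1_{P+D}\in\cS$.
\end{proof}

\subsection{The case when $f$ is regular.}
Let $f$ be $q$-regular and let $V_0$ be the span of its kernel. Write $Sh(n)=h(n+1)$. The space $V=V_0+SV_0$ is stable, and we use the notation $s,D,E$ for this $V$. Let $V_D$ be the finite-dimensional stable space spanned by the $g1_C$, with $g\in V$ and $C$ a class modulo $D$.

For $U=V_0$ or $V$, let $\cS_a(U)$ be the space of those $h$ for which each sequence $m\mapsto h(am+j)$, $0\le j<a$, is a finite sum of terms $g1_P$ with $g\in U$ and $P$ a class. This space is stable, because $w(am+j)=aw'(m)+j'$ for some word $w'$ and some $0\le j'<a$. Moreover,
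\begin{equation}\label{shift}
S^t\cS_a(V_0)\subset\cS_a(V)\qquad(0\le t\le a).
\end{equation}
Recall that $a=bc$. In this subsection, ``$c$ is large'' means large in terms of $f$ alone.

\begin{lemma}\label{sparse}
Let $c$ be large, let $h\in V$, and let $C$ be a class modulo $D$ with $h1_C\in\cS_a(V)$. If $h$ vanishes on some class contained in $C$, then $h1_C$ has finite support.
\end{lemma}
\begin{proof}
Put $H=h1_C$. If $(w,W)$ is an entrance with $W$ branching, then Lemma~\ref{mix} with $\cS=\{0\}$ gives $Hw=0$. By Lemma~\ref{enter}, $B_0(H)$ is therefore countable.

Suppose that the support is infinite, and let $(w,W)$ be an entrance for one of its accumulation points. Then $H_1=Hw$ has infinite support and lies in $\cS_a(V)\cap V_D$, and $B_0(H_1)$ is countable. Since $V_D$ is finite-dimensional, $H_1(n_1)\ne0$ for some $1\le n_1\le L$, where $L$ depends only on $V_D$. Let $P_1$ be the class of $n_1$ modulo $cD$, so that $H_11_{P_1}=(hw)1_{P_1}\ne0$.

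Let $e$ be a loop at $W$. The point $y=e^\infty$ is a rational number in $[-1,0]$. By Lemma~\ref{loop} it is a limit in $\Z_q$ of integers $n\in P_1$ with $H_1(n)\ne0$. Passing to a subsequence, we may write $n=am+j$, with $0\le j<a$ fixed and $m$ in a fixed class $P_2$ on which $H_1(am+j)=g(m)$ for some $g\in V$. Then
\[y\in j+aB_0(g1_{P_2})\subset B_0(H_1).\]
So $B_0(g1_{P_2})$ is countable, and Corollary~\ref{count}(b) gives $y-j\in aE^{-1}\Z$. Since $j\equiv n_1\pmod c$, we get $n_1-y\in cE^{-1}\Z$. But $1\le n_1-y\le L+1$, which is impossible for $c>E(L+1)$.
\end{proof}

\begin{lemma}\label{recur}
Let $c$ be large, let $h\in V_0$, and let $C$ be a class modulo $D$. If $H=h1_C$ lies in $\cS_a(V_0)$, then $H$ eventually satisfies a linear recurrence.
\end{lemma}
\begin{proof}
We may assume that $c\ge(s+1)D$. Fix $J\in C$ with $J<bD$, so that $J+tbD<a$ for $0\le t\le s$. There is a multiple $N$ of $D$, coprime to $q$, such that the $s+1$ sequences $m\mapsto H(am+J+tbD)$ agree with elements of $V_0$ on the multiples of $N$. They are linearly dependent there. Hence some combination
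\[h'=\sum_{t=0}^s\gamma_tS^{tbD}h,\]
with coefficients not all zero, vanishes at every $n\equiv J\pmod{aN}$. By \eqref{shift}, $h'1_C\in\cS_a(V)$.

Choose $k$ with $b\mid q^k$ and $q^k>a$. If $|w|=k$ and $[w]\equiv J\pmod b$, then $h'w$ lies in $V$ and vanishes on a class modulo $cN$ contained in $w^{-1}C$. By Lemma~\ref{sparse}, $(h'1_C)w$ has finite support. Thus $h'(n)=0$ for all large $n\equiv J\pmod{bD}$. So $H$ eventually satisfies a linear recurrence along each progression modulo $bD$, which proves the lemma.
\end{proof}

We can now prove the key proposition.

\begin{proposition}\label{key}
Let $f$ be $q$-regular and let $c$ be large. If $f(an)=\lambda f(n)$ on a class $P$, with $\lambda\ne0$, then $B(f1_P)$ and $B(f1_{aP})$ are contained in $\{0\}$.
\end{proposition}
\begin{proof}
Splitting $P$, we may assume that $D$ divides its modulus. We have $aP=P'\cap b\N_0$ for a class $P'$, and
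\begin{equation}\label{cut}
B(f1_{aP})=B(f1_{P'})\cap b\Z_q.
\end{equation}
We first show that
\begin{equation}\label{lattice}
B(f1_{aP})\subset aE^{-1}\Z.
\end{equation}
Let $y\in B(f1_{aP})$, and take an entrance $(w,W)$ for $y$ with $b\mid q^{|w|}$. Then $b\mid[w]$, so $(f1_{aP})w=h1_{w^{-1}P'}$ with $h=fw\in W\cap V_0$. This sequence lies in $\cS_a(V_0)$, because $f1_{aP}$ does.

Suppose that $W$ is branching. By Lemma~\ref{mix}, $h1_C\in\cS_a(V_0)$, where $C$ is the class modulo $D$ containing $w^{-1}P'$. There are loops $u$ at $W$ with $[u]$ arbitrarily large, and for these Lemmas~\ref{recur} and~\ref{lrs} give $(h1_C)u\in\cQ$. By Lemma~\ref{loop}, $h1_C\in\cQ$. Then $(f1_{aP})w\in\cQ$, contrary to the choice of $y$. So $W$ is not branching, and $y$ is rational. By \eqref{dilate}, $B(f1_P)$ is countable, and Corollary~\ref{count}(b) yields \eqref{lattice}.

Suppose now that the proposition fails for $a_i=b_ic_i$ and $P_i$, with $c_i\to\infty$. By \eqref{dilate}, each $B(f1_{a_iP_i})$ contains a point $q^{k_i}y_i$ with $y_i\notin q\Z_q$. We may assume that $y_i\to y$, and then $y\ne0$. Fix an entrance $(w,W)$ for $y$. For large $i$ the word $w$ is a prefix of $y_i$, so $(f1_{P_i'})0^{k_i}w\notin\cQ$. Corollary~\ref{count}(a), applied to $(f1_{P_i'})0^{k_i}$, shows that $q^{k_i}y\in B(f1_{P_i'})$.

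For each prime $\ell\mid q$ and all large $i$ we have $\nu_\ell(y)\ge\nu_\ell(y_i)$, with equality if the left side is finite. Hence $q^{k_i}y\in b_i\Z_q$. By \eqref{cut} and \eqref{lattice}, $q^{k_i}y\in a_iE^{-1}\Z$. So $Ey$ is a non-zero rational number whose numerator is divisible by $c_i$ for all large $i$, which is absurd.
\end{proof}

The polynomials obtained in this way do not depend on the class.

\begin{lemma}\label{uniform}
Let $f$ be $q$-regular. There are a multiple $Q$ of $q$ and sequences $f_k$, $k\ge0$, polynomial on each progression modulo $Q$, such that for every class $P$ with $B(f1_P)\subset\{0\}$,
\[f(q^km)=f_k(m)\qquad\text{whenever $q\nmid m$ and $q^km\in P$.}\]
\end{lemma}
\begin{proof}
All elements of the finite-dimensional space $\cQ\cap V_D$ are polynomial on the classes modulo one multiple $D'$ of $D$. We may assume that $P\subset C'\subset C$, with classes $C'$ modulo $D'$ and $C$ modulo $D$.

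Choose an entrance for each point of the compact set $\Z_q\setminus q\Z_q$. Finitely many of their words suffice to provide a prefix of every point of that set. Let $L$ exceed their lengths. By Corollary~\ref{count}(a), $(f1_P)u\in\cQ$ for every $u=0^kw$, where $w$ has length $L$ and non-zero first digit.

Fix a non-empty word $e$ of least rank. Every word ending in $e$ is a loop at $Ve$, so $Ve$ is a branching return space. Lemma~\ref{mix} gives $(f1_C)ue\in\cQ\cap V_D$. Thus $f$ is a polynomial on $C'\cap ue(\N_0)$, and this polynomial depends only on $k$, $w$ and $C'$. On $P\cap u(\N_0)$ the sequence $f$ agrees with an element of $\cQ$, and every class meets $ue(\N_0)$ in an infinite set. So $f$ equals the same polynomial on all of $P\cap u(\N_0)$. The lemma follows with $Q=q^LD'$.
\end{proof}

\subsection{The case when $f$ is Mahler.}
Our aim here is the following reduction.

\begin{proposition}\label{reduce}
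Let $f$ be $q$-Mahler.
\begin{itemize}
\item[(a)] There is $D_1$ coprime to $q$ such that, if a class $P$ is contained in a class $C$ modulo $D_1$ and $f1_P$ is $q$-regular, then $f1_C$ is $q$-regular.
\item[(b)] If $c$ is large in terms of $f$, and $f(an)=\lambda f(n)$ on a class $P$ with $\lambda\ne0$, then $f1_P$ and $f1_{aP}$ are $q$-regular.
\end{itemize}
\end{proposition}

Let $\phi$ be the substitution $z\mapsto z^q$. By a \emph{module} we mean a finite-dimensional $\C(z)$-subspace of $\C((z))$ preserved by $\phi$. A series $F=\sum f(n)z^n$ is Mahler exactly when it lies in a module, and we write $M(F)$ for the smallest one. Substitutions $z\mapsto z^a$ preserve linear independence over $\C(z)$. So a basis $\bG$ of a module, written as a column, satisfies
\[\bG(z)=A_k(z)\bG(z^{q^k}),\qquad A_k(z)=A(z)A(z^q)\cdots A(z^{q^{k-1}}),\]
with an invertible rational matrix $A$. In particular, a module is preserved by $z\mapsto\xi z$ for $\xi$ in the group $\mu$ of roots of unity whose order divides a power of $q$. If $F$ is Mahler, so are $F(z^a)$ and $F(\zeta z)$ for any root of unity $\zeta$. Indeed, the images of a module under $z\mapsto\zeta z$, for $\zeta^N=1$, add up to a module.

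Put $\Gamma=\C^\times/\mu$. The $q$-th power map is an automorphism of $\Gamma$, and the torsion elements are represented by the roots of unity of order coprime to $q$. Write $F=\br_0\bG$ with a rational row vector $\br_0$, and define rational row vectors $\br_k$ and $\br^w$ by
\[\br_k(z)=\br_0(z)A_k(z)=\sum_{|w|=k}z^{[w]}\br^w(z^{q^k}).\]
The generating series of $fw$ is then $\br^w\bG$.

For $\alpha\in\Gamma$, let $m_k(\alpha)\ge0$ be the highest order of a pole of $\br_k$ in the coset $\alpha$. Each term of the sum above is a linear combination of the $\br_k(\xi z)$ with $\xi^{q^k}=1$. So $m_k(\alpha)$ is also the highest order of a pole of the $\br^w$, $|w|=k$, in the coset $\alpha^{q^k}$. Let $\Sigma(F)$ consist of the torsion $\alpha$ for which $m_k(\alpha)$ is unbounded, and the non-torsion $\alpha$ for which $m_k(\alpha)>0$ for infinitely many $k$.

By the second description of $m_k$, the set $\Sigma(F)$ is unchanged if the $\br^w$ are replaced by coordinates in any finite independent family whose span contains the series of all the $fw$. Indeed, two such systems of coordinates are related by fixed rational matrices. We have
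\begin{equation}\label{sigma}
\begin{gathered}
\Sigma(F+G)\subset\Sigma(F)\cup\Sigma(G),\qquad \Sigma(F(\zeta z))=\zeta^{-1}\Sigma(F),\\
\Sigma(F(z^a))=\{\alpha:\alpha^a\in\Sigma(F)\}.
\end{gathered}
\end{equation}
To see this, use a common module for the first relation, the finitely many families $\bG(\zeta^{q^k}z)$ for the second, and the basis $\bG(z^a)$ for the third. If $\Omega\subset\Gamma$ is the finite set of cosets containing a pole of $\br_0$ or $A$, then
\begin{equation}\label{omega}
\text{every $\alpha\in\Sigma(F)$ has $\alpha^{q^i}\in\Omega$ for some $i\ge0$.}
\end{equation}

The next lemma is a variant of the criterion for regularity in terms of Mahler denominators \cite[Theorem 10.4]{ABS}.

\begin{lemma}\label{crit}
A $q$-Mahler sequence $f$ is $q$-regular if and only if $\Sigma(F)=\emptyset$.
\end{lemma}
\begin{proof}
If $f$ is regular, the $\br^w$ have a common denominator, so $\Sigma(F)=\emptyset$. Conversely, suppose that $\Sigma(F)=\emptyset$. A pole of $\br^w$ in $\C^\times$, with $|w|=k$, has the form $z_0^{q^k}$, where $z_0$ is a pole of $\br_k$ of at least the same order. For some $i\le k$, the point $z_0^{q^i}$ is a pole of $\br_0$ or $A$.

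If $z_0$ is a root of unity, this confines both $z_0^{q^k}$ and the coset of $z_0$ to finite sets, and the order is bounded by assumption. If it is not, then $z_0^{q^j}$ is a pole of $A^{-1}$ for some $j\ge k$, since otherwise $z_0$ would be a pole of every $\br_j$ with $j\ge k$. The two poles determine $j-i$, so again $z_0^{q^k}$ lies in a finite set. The order is bounded because $z_0,z_0^q,\dots$ are distinct.

At $0$ and $\infty$, the poles of $\br_k$ have order $O(q^k)$, so those of $\br^w$ have bounded order. Hence the $\br^w$ span a finite-dimensional space over $\C$.
\end{proof}

To exclude torsion points we need a second invariant. Let $\mathbb{L}$ be the field of formal Puiseux series in $t$ over $\C$, let $\rho>1$, and consider the automorphism $t^\nu\mapsto\rho^\nu t^\nu$. By the formal theory of $q$-difference equations (see \cite{PR,Sau}), a bijective semilinear map of a finite-dimensional $\mathbb{L}$-space is triangular in some basis, with diagonal entries $\gamma t^\nu$, where $\gamma\in\C^\times$ and $\nu\in\Q$. Changing the generator of a one-dimensional quotient preserves $\nu$ and multiplies the leading coefficient by a rational power of $\rho$. By the Jordan--H\"older theorem, the pairs $(\nu,\gamma\bmod\rho^\Q)$ are therefore independent of the basis.

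\begin{lemma}\label{theta}
One can attach to each Mahler series $F$ a finite set $\Theta(F)\subset\mathbb{R}_{>0}/q^\Q$, depending only on $M(F)$, such that
\begin{gather*}
\Theta(F+G)\subset\Theta(F)\cup\Theta(G),\\
\Theta(F(\zeta z))=\Theta(F),\qquad\Theta(F(z^a))=a\Theta(F)
\end{gather*}
for all roots of unity $\zeta$ and all $a\ge1$. If $\Theta(F)=\emptyset$, then $\Sigma(F)$ contains no torsion point.
\end{lemma}
\begin{proof}
Let $M\subset\C((z))$ be a finite-dimensional $\C(z)$-space preserved by a power $\phi^m$, and let $\omega$ be a root of unity of order coprime to $q$. Replace $m$ by a multiple for which $\omega^{q^m}=\omega$. The substitution $z=\omega\exp(t)$ embeds $\C(z)$ in $\mathbb{L}$ and turns $\phi^m$ into $t\mapsto q^mt$. Triangularize $\phi^m$ on $\mathbb{L}\otimes M$, and record $|\gamma|^{1/\nu}\bmod q^\Q$ for each diagonal entry with $\nu\ne0$. Replacing $m$ by $mn$ changes $(\nu,\gamma)$ to $(n\nu,\gamma^n)$, up to $q^\Q$ in the second entry, so the recorded numbers do not depend on $m$. Let $\Theta(M)$ be the set of these numbers for all $\omega$, and put $\Theta(F)=\Theta(M(F))$.

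By the Jordan--H\"older theorem, $\Theta$ respects inclusions and takes sums to unions. For $\zeta$ of order coprime to $q$, the substitution $z\mapsto\zeta z$ only permutes the points $\omega$. These facts give the first two relations. The substitution $z\mapsto z^a$ replaces $\omega$ by $\omega^a$, which still runs over all our roots of unity, and $t$ by $at$. It thus replaces $\gamma$ by $\gamma a^\nu$, which gives the third.

All the exponents $\nu$ at $\omega$ vanish if and only if the matrices $A_k^{\pm1}$ have poles of bounded order at $\omega$. Indeed, this boundedness is independent of the basis over $\mathbb{L}$. In a triangular basis the diagonal entries of the $n$-th iterate have orders $n\nu$, while each term in any other entry has fewer than $\dim M$ off-diagonal factors. The same holds for the inverse.

Consequently $\omega$ contributes to $\Theta(F)$ only if its periodic orbit under $z\mapsto z^q$ contains a pole of $A$ or $A^{-1}$. So $\Theta(F)$ is finite. Finally, suppose that $\Theta(F)=\emptyset$, and let $z_0\in\omega\mu$. The points $z_0^{q^i}$ are distinct until they reach the orbit of $\omega$, say at $i=j$. Hence, for $k\le j$, the pole of $\br_k$ at $z_0$ has order bounded independently of $z_0$ and $k$. For $k>j$ the same follows from $\br_k(z)=\br_j(z)A_{k-j}(z^{q^j})$. Thus $\omega\notin\Sigma(F)$.
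\end{proof}

\begin{proof}[Proof of Proposition~\ref{reduce}]
Write $F_X$ for the generating series of $f1_X$. If $X$ consists of the non-negative integers in a residue class to any modulus $N$, then $F_X$ is a linear combination of the $F(\zeta z)$ with $\zeta^N=1$.

(a) By \eqref{omega}, a quotient of two elements of $\Sigma(F)$ has the same order as some $\sigma/\tau^{q^j}$ with $\sigma,\tau\in\Omega$ and $j\in\Z$. If $\tau$ is torsion, this element takes finitely many values as $j$ varies. If not, it is torsion for at most one $j$. So all torsion quotients of elements of $\Sigma(F)$ have order dividing some $D_1$ coprime to $q$.

Let $P\subset C$ be the class of $J$ modulo $N$. Then
\[F_P(z)=\frac{D_1}{N}\sum_\zeta\zeta^{-J}F_C(\zeta z),\]
where $\zeta$ runs over representatives, including $1$, of the $N$-th roots of unity modulo the $D_1$-th roots. By \eqref{sigma} and the choice of $D_1$, the sets $\Sigma(F_C(\zeta z))$ are pairwise disjoint. Solving for the term $\zeta=1$, we obtain $\Sigma(F_C)\subset\Sigma(F_P)$, and Lemma~\ref{crit} applies.

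(b) We have $F_{aP}(z)=\lambda F_P(z^a)$. By Lemma~\ref{theta}, both $\Theta(F_P)$ and $a\Theta(F_P)$ lie in $\Theta(F)$. If they are non-empty, then $a$ lies in one of finitely many cosets of $q^\Q$, and this bounds $c$. So for large $c$, the set $\Sigma(F_P)$ has no torsion point.

Suppose that it has a non-torsion point, which we write as $\alpha^a$. Then $\alpha\in\Sigma(F_{aP})$. By \eqref{sigma}, both $\alpha$ and $\alpha^a$ lie in $\Sigma(F)$ up to torsion. By \eqref{omega}, $\sigma^{aq^j}=\tau$ up to torsion, for some non-torsion $\sigma,\tau\in\Omega$ and $j\in\Z$. The pair $\sigma,\tau$ determines $aq^j$, which again bounds $c$. For large $c$ we conclude that $\Sigma(F_P)=\emptyset$, and then $\Sigma(F_{aP})=\emptyset$ by \eqref{sigma}. Lemma~\ref{crit} finishes the proof.
\end{proof}

\subsection{Concluding the proof.}

\begin{proof}[Proof of Theorem~\ref{main}]
Suppose that $f$ has infinitely many multipliers coprime to $q$. Let $f_*$ be the sum of those $f1_C$, with $C$ a class modulo $D_1$, that are regular. Let $a$ be a large multiplier coprime to $q$, and let $P$ be a class modulo $aD_1$ of integers coprime to $a$. Then $aP$ is also a class, and $f=f_*$ on $P\cup aP$ by Proposition~\ref{reduce}.

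Apply Proposition~\ref{key} and Lemma~\ref{uniform}, with $k=0$, to $f_*$. We obtain a sequence $R$, independent of $a$ and equal to a polynomial $R_r$ on each progression $r\bmod Q$, such that
\[f(n)=R(n),\qquad f(an)=R(an)\qquad\text{for }(n,aq)=1.\]
Choose two such multipliers $a<a'$ that are congruent modulo $Q$, with constants $\lambda,\lambda'$. If $(r,Q)=1$, then infinitely many $n\equiv r\pmod Q$ are coprime to $aa'q$, and so
\begin{equation}\label{mono}
\lambda R_r(X/a)=R_{ar}(X)=\lambda'R_r(X/a').
\end{equation}
Thus $X^d$ can occur in $R_r$ only if $(a'/a)^d=\lambda'/\lambda$. This allows at most one $d$, the same for every $r$. Hence $f(n)=n^d\psi(n)$ for $(n,aQ)=1$, with $\psi$ periodic.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{class}]
If $f$ is elementary, then $f(pn)=p^df(n)$ for all primes $p$ congruent to $1$ modulo $q$ and modulo the periods of the $\psi_i$. So (iii) implies (i).

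Assume (i), and let $p$ be a large prime multiplier. Every class modulo $D_1$ contains a class of integers coprime to $p$, so $f$ is regular by Proposition~\ref{reduce}. Proposition~\ref{key} and Lemma~\ref{uniform} give $f(q^km)=f_k(m)$ when $q\nmid m$ and $p\nmid m$. Letting $p$ vary removes the last condition. Now fix a prime multiplier $p\nmid Q$. On each progression modulo $Q$ with $q\nmid m$, the polynomial $f_k(pm)-\lambda f_k(m)$ vanishes whenever $p\nmid m$, and hence identically. This proves (ii).

Finally, suppose that $f(an)=\lambda f(n)$ for all $n$, where $\lambda\ne0$ and $a=bc>1$ is multiplicatively independent of $q$. We claim that $f$ is regular and $B(f)\subset\{0\}$. If $c>1$, this follows from Propositions~\ref{reduce} and~\ref{key}, applied with $P=\N_0$ to a high power of $a$.

If $c=1$, then $\lambda F(z^a)$ is the average of the $F(\xi z)$ over $\xi^a=1$, and these series lie in $M(F)$. So $M(F)$ is preserved by $z\mapsto z^a$, and $F$ is also $a$-Mahler. By \cite{AB} it is rational, so $f(n)=\sum R_i(n)\gamma_i^n$ for large $n$. The identity $f(an)=\lambda f(n)$ forces $\gamma\mapsto\gamma^a$ to permute the $\gamma_i$, which are thus roots of unity. It also extends the formula to all $n\ge1$. The claim follows in this case too.

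Lemma~\ref{uniform} now gives
\[f(q^km)=\sum_{d\ge0}u_{r,d}(k)m^d\qquad(m\equiv r\bmod Q,\ q\nmid r).\]
By the Cayley--Hamilton theorem, the sequences $f0^k$ satisfy a monic linear recurrence in $k$. Each $u_{r,d}$ satisfies the same recurrence, and so only finitely many of them are non-zero. Hence $f$ is a finite sum of elementary sequences. If $(a,q)=1$, take two distinct powers of $a$ that are congruent modulo $Q$. The argument of \eqref{mono}, applied to each $f_k$ and each $r$ with $q\nmid r$, shows that only one $d$ occurs. So (ii) implies (iii).
\end{proof}

\begin{remark}
The conditions on $a$ are needed. The Thue--Morse sequence satisfies $f(2n)=f(n)$, so multiplicative independence cannot be dropped. The $2$-regular sequence given by $f(2^km)=1+3^{-k}m$ for odd $m$ satisfies $f(6n)=f(n)$ and involves two powers of $m$. So independence cannot replace coprimality in Theorem~\ref{main} or in Theorem~\ref{class}(ii). We have not determined the exact threshold between $q^{s-3}$ and $q^s$ in Theorem~\ref{auto}, and we give no explicit bound for the multipliers in the first alternative of Theorem~\ref{main}.
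\end{remark}

\end{document}
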